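\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\mm}{\mathsf m}
\newcommand{\tr}{\mathsf t}

\begin{document}

\title{Elliptic Fourier Transforms and Interpolation Kernels for All Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rains's interpolation kernel defines a Fourier transform on the spherical elliptic double affine Hecke algebra of type $C^\vee C_n$. We construct a Fourier transform for every reduced irreducible root system, including the exceptional ones. It exchanges invariant theta functions with a new commuting family of elliptic difference operators, and it shows that the spherical algebra is unchanged when its coupling is multiplied by its level. For small elliptic nome we construct the kernel of the transform. It is meromorphic, symmetric and holonomic, and at the critical level it is a kernel function for the elliptic Ruijsenaars operator of the root system.
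\end{abstract}

\maketitle

\section{Introduction}

The interpolation kernel of Rains \cite{R18} is a function of two sets of variables, with hyperoctahedral symmetry, that turns multiplication by theta functions into elliptic difference operators. In \cite{R20}, Rains attached an elliptic double affine Hecke algebra to every root system and proved that in type $C^\vee C_n$ this ``Fourier transform'' is an isomorphism of spherical algebras. He asked there whether the Fourier transform of double affine Hecke algebras extends to the elliptic level, and described the $C^\vee C_n$ theorem as a partial answer.

As far as we know, the only other elliptic transforms of this kind are those of Spiridonov and Warnaar \cite{Sp,SW}, which are of types $A$ and $C$ and have no coupling $t$. Likewise, elliptic Ruijsenaars operators exist for all root systems \cite{Ch95,KH}, but the known kernel functions are of types $A$ and $BC$ \cite{Ru,KNS,RR}. All of these constructions start from explicit integrals or theta function identities, for which no analogues are known in general type.

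We construct a Fourier transform and its kernel for every reduced irreducible root system. The main point is that \emph{the transform does not fix the coupling}.

Besides $p$ and $q$, the spherical algebra depends on a coupling $t_\alpha$ for each orbit of roots and on a level $r$. We normalize $r$ so that the Ruijsenaars operators occur at $r=1$. The algebra is really a category, whose morphisms are difference operators that change $t$ and $r$ by powers of $q$. Our first main result (Theorem~\ref{thm:main}) is that, for generic parameters, this category has an involution acting on parameters by
\[
t_\alpha\longmapsto \hat t_\alpha=pq\,r^{\ell_\alpha}/t_\alpha ,
\]
where $\ell_\alpha=1$ for long roots and $\ell_\alpha\in\{2,3\}$ for short roots. It takes multiplication by invariant theta functions to difference operators that commute up to shifts of parameters. Composing with the elementary symmetry $t\mapsto pq/t$, we find that the category is invariant under $t_\alpha\mapsto r^{\ell_\alpha}t_\alpha$.

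In rank one we recover the transform of \cite{Sp,R18}. In higher rank the involution is new even in type $C_n$, since Rains's transform fixes the coupling of the roots $\pm e_i\pm e_j$. When $\hat t/t$ is a suitable power of $q$, the transform is conjugation by an elliptic analogue of the shift operators of Opdam and Cherednik \cite{Op,ChM}. In general it can be regarded as a shift operator of complex order.

Our second main result (Theorem~\ref{thm:kernel}) represents the transform by a kernel $K(x,y)$ when $pq/t_1t_2$ and then $p$ are sufficiently small, where $t_1=pq/t$ and $t_2=\hat t$. The kernel is meromorphic in $x$ and $y$, is symmetric under $(x,t_1)\leftrightarrow(y,t_2)$, and is a joint generalized eigenfunction of the new operators. When $t_1=t_2$ it satisfies $H_xK=H_yK$, where $H$ is the Ruijsenaars operator. We do not prove that $K$ continues to all $|p|<1$ or is symmetric in $p$ and $q$, as Rains's kernel is. We also do not treat the extra parameters of the nonreduced case.

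Section~\ref{sec:alg} describes the spherical algebra as the set of operators preserving certain lattices. This reformulates the residue conditions of \cite{GKV,R20}, and is close to the quasi-invariance conditions of Chalykh \cite{Cha}. Section~\ref{sec:formal} trivializes the lattices by a formal difference operator in the sense of \cite{R18}. The induction used there resembles Okounkov's construction of elliptic stable envelopes \cite{Ok}. After this trivialization the Fourier transform is a translation. Section~\ref{sec:fourier} shows that it takes finite operators to finite operators, by checking invariance under one simple reflection at a time. Section~\ref{sec:fk} constructs the kernel as a series in $p^{1/2}$, using the Zariski density method of \cite{R18}, and Section~\ref{sec:ak} proves that the series converges.

\medskip
\noindent\textbf{Notation.}
Let $R$ be a reduced irreducible root system of rank $n$ in a Euclidean space $V$, with Weyl group $W$ and longest element $w_0$. Long roots have squared length $2$, and $\alpha^\vee=\ell_\alpha\alpha$. We use the standard notation $\alpha_i,s_i,\omega_i,\omega_i^\vee,Q,P,Q^\vee,P^\vee,Q^\vee_+$, and write $\mm_\lambda=\sum_{\mu\in W\lambda}x^\mu$. ``Invariant'' means $W$-invariant.

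A \emph{multiplicity} is an invariant function $m$ on $R$; we write $m_i=m_{\alpha_i}$. Define $h(m)$ by
\[
\sum_{\alpha>0}m_\alpha(\alpha,\lambda)(\alpha,\nu)=h(m)(\lambda,\nu).
\]
It is an integer if $m$ is integer valued. Put $h_t=\exp h(\log t)$ and $\sigma=\sum_i\ell_i\omega_i^\vee$.

Let $\T=\operatorname{Hom}(P,\C^*)$. All parameters come with logarithms, so that $z^\lambda\in\T$ is defined for $\lambda\in V$ by $(z^\lambda)^\mu=z^{(\lambda,\mu)}$. For $0<|p|,|q|<1$ we write
\[
\theta(z)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},\qquad
\theta(z)_k=\frac{\Gamma(q^kz)}{\Gamma(z)} .
\]
Thus $\theta(z)_k=\prod_{0\le i<k}\theta(q^iz)$ for $k\ge0$, and $\theta(p/z)=\theta(z)=-z\theta(pz)$. The function $\Delta(x)=\prod_{\alpha\in R}\Gamma(x^\alpha)^{-1}$ is holomorphic on $\T$ and vanishes wherever some $x^\alpha\in q^\Z$.

For $\nu\in Q^\vee$ let $J_\nu(x)=p^{-(\nu,\nu)/2}x^{-\nu}$. A \emph{theta function of degree $d$} is a holomorphic $f$ with $f(p^\nu x)=J_\nu(x)^df(x)$. For $d\ge1$ the invariant ones have the basis
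\[
\Theta_{d,\omega}=\sum_{\mu\in W\omega+dQ^\vee}p^{((\mu,\mu)-(\omega,\omega))/2d}x^\mu=\mm_\omega+O(p),
\]
where $\omega$ runs over the weights in $d$ times the closed fundamental alcove. Put $\Theta=\Theta_{1,0}$.

Let $T(c)f(x)=f(cx)$. A \emph{formal difference operator} is a sum $\sum_ca_c(x)T(c)$ with meromorphic coefficients, where $c$ runs over a finite union of sets $c_0q^{-Q_+^\vee}$. These form a ring, with the anti-involution $(a(x)T(c))^\tr=T(c)\,a(1/x)$. We put $A^\dagger=\Delta^{-1}A^\tr\Delta$. An operator is $w$-invariant if $a_{wc}(wx)=a_c(x)$ for all $c$.

\section{The spherical algebra}\label{sec:alg}

A \emph{parameter} is a pair $\xi=(u,r)$, consisting of a $\C^*$-valued multiplicity $u$ and a level $r\in\C^*$. We put
\[
t_\alpha=(pq)^{1/2}u_\alpha,\qquad \kappa=r/h_t .
\]
We call $\xi$ \emph{generic} if $p$, $q$, $r$ and the $u_\alpha$ (one for each orbit) are multiplicatively independent. Parameters are generic until Proposition~\ref{prop:reg}, except that in this section $r$ is arbitrary. The \emph{walls} are the hypersurfaces
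\[
H_{\alpha,b,j}=\{x:x^\alpha=p^bq^j\},\qquad \alpha>0,\quad b,j\in\Z .
\]
We take the residue description of the spherical algebra as its definition.

\begin{defn}
Let $\xi=(u,r)$ and $\eta=(q^mu,q^kr)$, with $m$ an integer multiplicity and $k\in\Z$. Put $d=k-h(m)$. Then $\cS(\xi,\eta)$ is the space of finite invariant operators $A=\sum_{\lambda\in P^\vee}a_\lambda(x)T(q^\lambda)$ with the following properties.
\begin{itemize}
\item[(S1)] $a_\lambda(p^\nu x)=\kappa^{(\lambda,\nu)}J_\nu(x)^da_\lambda(x)$ for $\nu\in Q^\vee$.
\item[(S2)] The poles of $a_\lambda$ are simple and lie on walls, and $\kappa^{-\ell_\alpha bj}a_\lambda+a_{\lambda-j\alpha^\vee}$ is regular along $q^{-\lambda}H_{\alpha,b,j}$.
\item[(S3)] If $\alpha\in R$ and $(\alpha,\lambda)>m_\alpha$, then $a_\lambda$ vanishes along the zeros of $\theta(q^{m_\alpha}t_\alpha x^\alpha)_{(\alpha,\lambda)-m_\alpha}$.
\end{itemize}
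\end{defn}

If $m\ge0$, multiplication by an invariant theta function of degree $d$ lies in $\cS(\xi,\eta)$. If $r=1$, then $\cS(\xi,\xi)$ contains the Ruijsenaars operator of \cite{KH},
\begin{equation}\label{eq:H}
H(t)=\sum_{\alpha\text{ long}}\ \prod_{\substack{\beta\in R\\(\beta,\alpha)>0}}\frac{\theta(t_\beta x^\beta)}{\theta(x^\beta)}
\left(\frac{\theta(qt_\alpha x^\alpha)}{\theta(qx^\alpha)}T(q^\alpha)-\frac{\theta(t_\alpha)\theta(qt_\alpha x^\alpha/h_t)}{\theta(t_\alpha/h_t)\theta(qx^\alpha)}\right).
\end{equation}
Indeed, the residues along $qx^\alpha=p^b$ match by inspection, and those along $x^\beta=p^b$ match by invariance and (S1).

It is convenient to change gauge. Put $C_\xi(x)=\prod_{\alpha>0}\Gamma(t_\alpha x^\alpha)/\Gamma(x^\alpha)$ and $\tilde A=C_\eta AC_\xi^{-1}$. The coefficients of $\tilde A$ are
\begin{equation}\label{eq:gauge}
\tilde a_\lambda=a_\lambda\prod_{\alpha>0}\frac{\theta(x^\alpha)_{(\alpha,\lambda)}}{\theta(q^{m_\alpha}t_\alpha x^\alpha)_{(\alpha,\lambda)-m_\alpha}} .
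\end{equation}
Every multiplicity $e$ satisfies $\sum_{\alpha>0}e_\alpha(\alpha,\alpha_i^\vee)=2e_i$. Hence (S1) is equivalent to
\begin{equation}\label{eq:star}
\tilde a_\lambda(p^{\alpha_i^\vee}x)=r^{(\lambda,\alpha_i^\vee)}J_{\alpha_i^\vee}(x)^k\,(q^{m_i}u_i^2)^{-m_i}\,\tilde a_\lambda(x),\qquad 1\le i\le n .
\end{equation}

For $\alpha>0$ let $I_\alpha=\{\beta>0:s_\alpha\beta<0\}$ and $k_\beta=(\beta,\alpha^\vee)$. For $b\in\Z$ and $j\ge1$ define
\[
\rho^\xi_{\alpha,b,j}(x)=r^{-\ell_\alpha bj}\prod_{\beta\in I_\alpha}t_\beta^{bjk_\beta^2/2}\,\frac{\theta(q^{-jk_\beta}t_\beta x^\beta)_{jk_\beta}}{\theta(q^{-jk_\beta}x^\beta)_{jk_\beta}} .
\]
Since $k_\beta>0$ on $I_\alpha$, the poles of this function lie on walls. It has a simple pole along $H_{\alpha,b,j}$.

\begin{lem}\label{lem:rho}
Modulo functions regular along $H_{\alpha,b,j}$, the function $\rho^\xi_{\alpha,b,j}(x)$ equals each of
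\[
\text{\rm(a)}\ \kappa^{-\ell_\alpha bj}\frac{C_\xi(x)}{C_\xi(q^{-j\alpha^\vee}x)},\qquad
\text{\rm(b)}\ \rho^{(1/u,r)}_{\alpha,b,j}(x),\qquad
\text{\rm(c)}\ {-\rho^{(1/u,1/r)}_{\alpha,-b,j}}(q^{j\alpha^\vee}/x).
\]
\end{lem}

\begin{proof}
We have $\kappa^{-\ell_\alpha bj}=r^{-\ell_\alpha bj}\prod_{\beta>0}t_\beta^{bjk_\beta^2/2}$. Suppose that $\beta$ and $s_\alpha\beta$ are both positive and $k=k_\beta>0$. On the wall, these two roots contribute $\phi(z)/\phi(p^{-bk}z)$ to the ratio in (a), where $\phi(z)=\theta(t_\beta z)_{jk}/\theta(z)_{jk}$ and $z=q^{-jk}x^\beta$. This contribution equals $t_\beta^{-bjk^2}$, so only the roots in $I_\alpha$ survive. This proves (a).

The involution $\beta\mapsto\beta'=-s_\alpha\beta$ of $I_\alpha$ preserves $k_\beta$, and $x^\beta x^{\beta'}=(p^bq^j)^{k_\beta}$ on the wall. Quasiperiodicity therefore gives, on the wall,
\begin{equation}\label{eq:key}
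\prod_{\beta\in I_\alpha}\theta(t_\beta x^{-\beta})_{jk_\beta}
=\prod_{\beta\in I_\alpha}(t_\beta^2/pq)^{bjk_\beta^2/2}\,\theta(q^{-jk_\beta}t_\beta x^\beta)_{jk_\beta}.
\end{equation}
Together with $\theta(pq^{1-N}/z)_N=\theta(z)_N$, this proves (b). In (c) the theta functions in the numerators agree, and the denominators are compared by letting $t\to1$ in \eqref{eq:key}. Their vanishing factors are $\theta(q^jx^{-\alpha})$ and $\theta(q^{-j}x^\alpha)$. These depend on $x^\alpha$ through opposite powers, whereas in \eqref{eq:key} they depend on $t_\alpha$ through the same power. This gives the sign.
\end{proof}

A \emph{vector} is a family $g=(g_y)_{y\in\T}$ of meromorphic functions, supported on a finite union of sets $y_0q^{Q^\vee_+}$. One should think of $g_y(x)$ as $g(yx)$. Formal operators act on vectors by $(aT(c)g)_y(x)=a(yx)g_{cy}(x)$.

Let $Z\subset\T$ be an irreducible hypersurface. Call $y$ \emph{singular} if $yZ\subset H_{\alpha,b,j}$ with $j\ge1$. In that case $(\alpha,b,j)$ is unique, and $y^-=q^{-j\alpha^\vee}y$ is not singular. Let $\cO(Z)$ be the set of vectors whose entries are regular along $Z$. Let $\Lambda_\xi(Z)$ be the set of vectors for which the functions
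\[
g_y\quad(y\text{ nonsingular}),\qquad g_y-\rho^\xi_{\alpha,b,j}(yx)\,g_{y^-}\quad(y\text{ singular})
\]
are regular along $Z$. A statement about $\cO$ or $\Lambda_\xi$ means the statement for every $Z$.

By Lemma~\ref{lem:rho}(b), $\Lambda_{(u,r)}=\Lambda_{(1/u,r)}$. By Lemma~\ref{lem:rho}(c), applied to each pair $\{y,y^-\}$, the lattices $\Lambda_{(u,r)}(Z)$ and $\Lambda_{(1/u,1/r)}(Z^{-1})$ are dual under the pairing $\sum_yg_y(x)g'_{1/y}(1/x)$. This sum is finite, and the adjoint of $A$ with respect to it is $A^\tr$.

\begin{prop}\label{prop:lattice}
A finite invariant operator $A=\sum a_\lambda T(q^\lambda)$ satisfying {\rm(S1)} lies in $\cS(\xi,\eta)$ if and only if $\tilde A\Lambda_\xi\subset\Lambda_\eta$. In particular, the spaces $\cS(\xi,\eta)$ form a category.
\end{prop}

\begin{proof}
We consider the indices $y$ one coset of $q^{P^\vee}$ at a time. On the cosets where no $yZ$ lies in a wall, the lattice condition says that the $\tilde a_\lambda$ have no poles off the walls. By \eqref{eq:gauge}, this follows from (S2) and (S3). Conversely, it confines the poles of $a_\lambda$ off the walls to the hypersurfaces $t_\beta x^\beta\in p^\Z q^\Z$ with $\beta>0$. Invariance confines them to those with $\beta<0$ as well, so by genericity there are none. Then \eqref{eq:gauge} gives (S3) for positive roots, and invariance gives it for all roots.

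For any other coset, we may translate $Z$ so that the coset is $q^{P^\vee}$ and $Z\subset H_{\alpha,b,0}$. Index the entries by $\lambda\in P^\vee$. The reflection $sx=p^{b\alpha^\vee}s_\alpha x$ fixes $Z$ pointwise and negates $\epsilon=x^\alpha/p^b-p^b/x^\alpha$. Define an involution on vectors by
\[
(s_\kappa f)_\lambda(x)=\kappa^{-\ell_\alpha b(\alpha,\lambda)}f_{s_\alpha\lambda}(sx).
\]
Call $f\in\cO(Z)$ \emph{quasi-invariant} if $f-s_\kappa f$ vanishes on $Z$. Equivalently, $f=f'+\epsilon f''$ with $f',f''\in\cO(Z)$ fixed by $s_\kappa$.

The function $C_\xi(q^\lambda x)$, divided by $\epsilon$ if $b\le0$, has a simple pole along $Z$ when $(\alpha,\lambda)\ge1$ and is a unit otherwise. By Lemma~\ref{lem:rho}(a), multiplication by these functions identifies the quasi-invariant vectors with $\Lambda_\xi(Z)$. So the lattice condition says that $A$ preserves quasi-invariance.

Testing on vectors with at most two nonzero entries, we see that (S2) holds along these walls exactly when $A$ takes quasi-invariant vectors into $\cO(Z)$. In that case the image is quasi-invariant. Indeed, $A$ commutes with $\epsilon$, while invariance and (S1) give
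\[
s_{q^d\kappa}A=(x^\alpha/p^b)^{bd\ell_\alpha}As_\kappa ,
\]
and the prefactor is $1$ on $Z$.
\end{proof}

\section{Formal difference operators}\label{sec:formal}

We need the following properties of equivariant Schubert classes \cite{KK}. For a finite root system with Weyl group $W_0$, there are polynomials $F^w(v)$, for $w,v\in W_0$, such that:
\begin{itemize}
\item $F^w(v)=0$ unless $v\ge w$, and $F^w(w)=\prod_{\alpha>0,\,w^{-1}\alpha<0}\alpha$;
\item $F^w(v)-F^w(s_\alpha v)$ is divisible by $\alpha$;
\item $F^w(vs)=F^w(v)$ if $s$ is a simple reflection with $ws>w$.
\end{itemize}

\begin{prop}\label{prop:psi}
There is a unique operator $\Psi_\xi=\sum_{\gamma\in Q_+^\vee}\psi_\gamma(x)T(q^{-\gamma})$ with $\psi_0=1$ and the following properties. First,
\begin{equation}\label{eq:mult}
\psi_\gamma(p^\nu x)=r^{-(\gamma,\nu)}\psi_\gamma(x),\qquad\nu\in Q^\vee .
\end{equation}
Second, $\psi_\gamma$ has poles only along the walls $H_{\alpha,b,j}$ with $j\ge1$, and its polar part there is that of
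\begin{equation}\label{eq:polar}
\rho^\xi_{\alpha,b,j}(x)\,\psi_{\gamma-j\alpha^\vee}(q^{-j\alpha^\vee}x).
\end{equation}
Moreover, $\Psi_\xi\cO=\Lambda_\xi$.
\end{prop}

\begin{proof}
We use induction on $\gamma$. For $\gamma\ne0$, the multipliers \eqref{eq:mult} define a nontrivial line bundle of degree zero on the abelian variety $\T/p^{Q^\vee}$. Such a bundle has no cohomology, which gives uniqueness. By Lemma~\ref{lem:rho}(a), the prescribed polar parts have the correct multipliers, so existence is a Cousin problem for this bundle. Removing an analytic subset of codimension at least $3$ from a complex manifold changes neither $H^0$ nor $H^1$ of a line bundle \cite{Sch}. It is therefore enough to solve the problem locally outside such a subset.

Only finitely many walls, modulo $p^{Q^\vee}$, are poles of the functions \eqref{eq:polar}. At a point lying on at most one of them, \eqref{eq:polar} or $0$ is a local solution. Choose $M$ with $|(\beta,\delta)|\le M$ for all $\beta\in R$ and $0\le\delta\le\gamma$. Let $Y$ be the union of the hypersurfaces $q^it_\beta x^\beta\in p^\Z$ with $|i|\le M$. By genericity, the points of $Y$ lying on two of the walls form a set of codimension at least $3$. So it remains to treat a point $X\notin Y$.

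Put $X_0=q^{-\gamma}X$. Call a family $(g_\delta)$ of germs at $X_0$, indexed by $0\le\delta\le\gamma$ and zero for $\delta\notin Q_+^\vee$, \emph{admissible} if it satisfies the conditions defining $\Lambda_\xi(Z)$ at the indices $y=q^\delta$, for every hypersurface germ $Z$ at $X_0$. We claim that for each $\delta$ there is an admissible family $e^\delta$, supported on indices $\ge\delta$, with $e^\delta_\delta=1$.

The roots with $X_0^\alpha\in p^\Z q^\Z$ form a root system $R_0$, with Weyl group $W_0$. There are $\mathbf b,\mathbf j\in V$ with $X_0^\alpha=p^{(\alpha,\mathbf b)}q^{(\alpha,\mathbf j)}$ for $\alpha\in R_0$. Write $\delta+\mathbf j=wy_0$, with $y_0$ antidominant for $R_0$ and $w\in W_0$ minimal. Put
\[
f_{\delta'}=\kappa^{-(\mathbf b,\delta')}F^w(v)\bigl(\log(x/X_0)\bigr)\quad\text{if }\delta'+\mathbf j=vy_0\text{ with }v\in W_0,
\]
and $f_{\delta'}=0$ otherwise. This family is supported on $\delta'\ge\delta$ and is quasi-invariant along every wall through $X_0$. The germ $f_\delta$ has simple zeros along exactly those walls for which $q^\delta$ is singular. By the description of $\Lambda_\xi$ in the proof of Proposition~\ref{prop:lattice}, the family
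\[
e^\delta_{\delta'}=\frac{C_\xi(q^{\delta'}x)f_{\delta'}}{C_\xi(q^\delta x)f_\delta}
\]
satisfies the conditions along the walls. It has no other poles, since $X\notin Y$. This proves the claim.

The germs $\psi_\delta(q^\delta x)$, for $\delta<\gamma$, satisfy the admissibility conditions at those indices. At a minimal point of its support, such a family has no poles and so is holomorphic. Subtracting successively, we find holomorphic germs $h_\delta$ such that $\sum_{\delta<\gamma}h_\delta e^\delta$ agrees with this family below $\gamma$. The entry of this sum at $\gamma$ is the required local solution.

The conditions on the polar parts say that $\Psi_\xi\cO\subset\Lambda_\xi$. The same triangularity argument gives equality.
\end{proof}

The coefficients can be computed by partial fractions. Let $\nu=\sum_{\alpha>0}\alpha^\vee$ and $\varrho=r^{(\gamma,\nu)}$. Suppose the curve $z\mapsto z^\nu x$ avoids the intersections of the relevant walls. Comparing poles and multipliers on this curve gives
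\begin{equation}\label{eq:pf}
\psi_\gamma(x)=-\sum_{\zeta}\frac{(p;p)_\infty^2\,\theta(\varrho/\zeta)}{\theta(\varrho)\theta(1/\zeta)}
\operatorname*{Res}_{z=\zeta}\ \rho^\xi_{\alpha,b,j}(z^\nu x)\,\psi_{\gamma-j\alpha^\vee}(q^{-j\alpha^\vee}z^\nu x)\frac{dz}{z}.
\end{equation}
The sum is over the finitely many $\zeta\in\C^*/p^\Z$ such that $\zeta^\nu x$ lies on a wall $H_{\alpha,b,j}$ with $0<j\alpha^\vee\le\gamma$. Consequently $\psi_\gamma$ is meromorphic in $(x,u,r,p)$. Its $x$-independent poles lie among the zeros of finitely many functions $\theta(r^i)$ and $\theta(q^i)$ with $i\ge1$.

We will use the following rigidity statement, which again holds because the line bundles have no sections: \emph{if $\sum_\gamma g_\gamma T(cq^{-\gamma})$ preserves $\cO$, has $g_0=1$, and has the multipliers \eqref{eq:mult}, then it equals $T(c)$.} By duality, $\Psi_{(u,r)}^\tr\Psi_{(1/u,1/r)}$ preserves $\cO$, and hence
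\begin{equation}\label{eq:transp}
\Psi_{(u,r)}^\tr=\Psi_{(1/u,1/r)}^{-1}.
\end{equation}

\begin{defn}
For $\xi=(u,r)$, put $\hat u_\alpha=r^{\ell_\alpha}/u_\alpha$, $\hat\xi=(\hat u,r)$ and $c_\xi=\prod_i(\hat u_i/u_i)^{\omega_i^\vee}$. The \emph{Fourier operator} is
\[
\cD_\xi=C_{\hat\xi}^{-1}\tilde\cD_\xi C_\xi,\qquad\text{where}\quad \tilde\cD_\xi=\Psi_{\hat\xi}\,T(c_\xi)\,\Psi_\xi^{-1}.
\]
\end{defn}

Clearly $\tilde\cD_\xi\Lambda_\xi=\Lambda_{\hat\xi}$ and $\cD_{\hat\xi}=\cD_\xi^{-1}$. By \eqref{eq:transp} and the identity $C_{(u,r)}(1/x)C_{(1/u,1/r)}(x)=\Delta(x)$,
\begin{equation}\label{eq:adj}
\tilde\cD_\xi^\tr=\tilde\cD_{\xi^*},\qquad\cD_\xi^\dagger=\cD_{\xi^*},\qquad\text{where}\quad\xi^*=(1/\hat u,1/r).
\end{equation}

The next lemma lets us reduce to rank one. Fix $i$. Let $C^i_\xi$ be the factor of $C_\xi$ belonging to $\alpha_i$, and let $\Psi^i_\xi$ be the part of $\Psi_\xi$ with $\gamma\in\Z\alpha_i^\vee$. The recursion for these terms involves only $\alpha_i$, and it can be solved on the curve $\C^*/p^\Z$ with coordinate $x^{\alpha_i}$. By uniqueness, $\Psi^i_\xi$ is the operator of type $A_1$ with parameter $(u_i,r^{\ell_i})$. In particular $\Psi_\xi^i\cO=\Lambda^i_\xi$, the lattice defined using only the walls of $\alpha_i$.

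\begin{lem}\label{lem:levi}
The operator $V_\xi=C_\xi^{-1}\Psi_\xi(\Psi^i_\xi)^{-1}C^i_\xi$ and its inverse are $s_i$-invariant.
\end{lem}

\begin{proof}
The function $C'=C_\xi/C^i_\xi$ is $s_i$-invariant, so it suffices to treat $U=C'V_\xi=\sum_\gamma U_\gamma T(q^{-\gamma})$. Choose $\nu\in Q^\vee$ orthogonal to $\alpha_i$ and positive on the other simple roots. Call $(\gamma,\nu)$ the degree of $\gamma$. The part of $U$ of degree zero is $1$.

The coefficients of $\Psi_\xi^i$ and $C_\xi^i$ depend only on $x^{\alpha_i}$. So apart from poles along level sets of $x^{\alpha_i}$, the function $U_\gamma$ has poles only along the walls $H_{\beta,b,j}$ with $\beta\ne\alpha_i$ and $j\ge1$. By Lemma~\ref{lem:rho}(a), its polar part there is that of
\[
\kappa^{-\ell_\beta bj}\frac{C'(x)}{C'(q^{-j\beta^\vee}x)}\,U_{\gamma-j\beta^\vee}(q^{-j\beta^\vee}x).
\]
This system of conditions is $s_i$-invariant, and $\gamma-j\beta^\vee$ has smaller degree than $\gamma$. By induction on the degree, $U_\gamma(x)-U_{s_i\gamma}(s_ix)$ has poles only along level sets of $x^{\alpha_i}$. On a general curve $z\mapsto z^\nu x$ this difference is holomorphic, and it is multiplied by $r^{-(\gamma,\nu)}\notin p^\Z$ under $z\mapsto pz$. Hence it vanishes. The inverse of $U$ is a geometric series in $1-U$, so it is $s_i$-invariant too.
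\end{proof}

\section{The Fourier transform}\label{sec:fourier}

We begin with type $A_1$, where the transform is known \cite{Sp,R18,R20}. We include proofs in order to identify it with our operator. Write $x^\alpha=z^2$, and regard $c=c_\xi$ as a shift of $z$. Then $c^2=\hat t/t=pq\kappa$. Let $K_c(z,w)=\Gamma(cz^{\pm1}w^{\pm1})$, a product of four factors.

\begin{lem}\label{lem:res}
In type $A_1$, the operator $\cD_\xi^{-1}$ is a nonzero constant multiple of
\[
\sum_{l\ge0}\Bigl(\operatorname*{Res}_{w=q^{-l}z/c}K_c(z,w)\Delta(w)\frac{dw}{w}\Bigr)T(q^{-l}/c).
\]
\end{lem}

\begin{proof}
Multiply this operator by $C_\xi$ on the left and by $C_{\hat\xi}^{-1}$ on the right. Up to a constant, the result is $E=\sum_lg_l(z)T(q^{-l}/c)$, where
\[
g_l(z)=\frac{\theta(c^2)_l\,\theta(q^{-2l}tz^2)_{2l}}{\theta(q^{-l})_l\,\theta(q^{-l}z^2)_l\,\theta(q^{-l}w^{-2})_l},\qquad w=q^{-l}z/c .
\]
This is multiplied by $r^{-l}$ under $z^2\mapsto pz^2$. Its poles on walls are at $z^2=p^bq^j$ with $1\le j\le l$, and
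\[
\frac{g_l(z)}{\rho^\xi_{\alpha,0,j}(z)\,g_{l-j}(q^{-j}z)}=\frac{\theta(q^{l-j}c^2)_j\,\theta(q^{-l-j}z^2)_j}{\theta(q^lc^2/z^2)_j\,\theta(q^{-l})_j}
\]
equals $1$ at $z^2=q^j$. So along every wall, the $g_l$ have polar parts of the form \eqref{eq:polar}. Hence $E\cO\subset\Lambda_\xi$ on the cosets where $z$ lies on walls.

The transpose $E^\tr$ is the same operator with $\xi^*$ in place of $\xi$. By duality, $E\Lambda_{\hat\xi}\subset\cO$ on the cosets where $w$ lies on walls. By genericity the two cases never occur together, and $E$ has no other poles. Thus $E\Lambda_{\hat\xi}\subset\Lambda_\xi$, and rigidity gives $\Psi_\xi^{-1}E\Psi_{\hat\xi}=T(1/c)$.
\end{proof}

\begin{lem}\label{lem:one}
In type $A_1$, if $A\in\cS(\xi,\eta)$, then $\cD_\eta A\cD_\xi^{-1}$ is finite and invariant.
\end{lem}

\begin{proof}
We may assume that $A=\sum_ja_j(z)T(q^{j/2})$, where $|j|\le M$, $j\equiv M\pmod 2$ and $L=M+d\ge0$. Put $c_0=q^{-M/2}c$ and $c'=c_\eta=q^{L/2}c_0$. Then
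\begin{equation}\label{eq:ratio}
\frac{K_c(q^{j/2}z,w)}{K_{c_0}(z,w)}=\theta(c_0zw^{\pm1})_{(M+j)/2}\,\theta(c_0z^{-1}w^{\pm1})_{(M-j)/2},
\end{equation}
and this is multiplied by $\kappa^{-j}(pz^2)^{-M}$ under $z\mapsto pz$. Also, at $z^2=p^bq^j$,
\[
\frac{K_c(z,w)}{K_c(q^{-j}z,w)}=\frac{\theta(p^bcz^{-1}w^{\pm1})_j}{\theta(cz^{-1}w^{\pm1})_j}=(pq/c^2)^{bj}=\kappa^{-bj}.
\]
By (S1) and (S2), it follows that $(A_zK_c)/K_{c_0}$ is an invariant theta function of $z$ of degree $L$.

The space of such functions has dimension $L+1$. It contains the $L+1$ functions $K_{c'}(z,q^{j/2}w)/K_{c_0}(z,w)$ with $|j|\le L$ and $j\equiv L\pmod 2$. These are given by \eqref{eq:ratio} with $z$ and $w$ exchanged and $L$ in place of $M$. They form a basis, since their values at $z=q^ic_0w$, $0\le i\le L$, form a triangular matrix with nonzero diagonal. Hence $A_zK_c=B_wK_{c'}$ for a unique operator $B=\sum_jb_j(w)T(q^{j/2})$ with these shifts. By uniqueness $B$ is invariant.

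Now multiply by $\Delta(w)\,dw/w$ and take residues at the points $w\in q^{\Z/2}z/c$. By Lemma~\ref{lem:res}, $A\cD_\xi^{-1}$ is a constant multiple of $\cD_\eta^{-1}\Delta^{-1}\bigl(\sum_jT(q^{-j/2})b_j\bigr)\Delta$.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be any reduced irreducible root system, and let $\xi$ be generic. Then
\[
\Phi(A)=\cD_\eta A\cD_\xi^{-1}
\]
defines a bijection $\Phi\colon\cS(\xi,\eta)\to\cS(\hat\xi,\hat\eta)$. These bijections respect composition and satisfy $\Phi^2=1$.
\end{thm}

\begin{proof}
Since $\cD_{\hat\xi}=\cD_\xi^{-1}$, we need only show that $\Phi(A)\in\cS(\hat\xi,\hat\eta)$. We have $\hat\eta=(q^{\hat m}\hat u,q^kr)$ with $\hat m=k\ell-m$, and $c_\eta=q^\mu c_\xi$ with $\mu=\sum_i(\hat m_i-m_i)\omega_i^\vee$. So $\Phi(A)$ is a formal operator with shifts in $q^{P^\vee}$. Its gauged form $\tilde\cD_\eta\tilde A\tilde\cD_\xi^{-1}$ takes $\Lambda_{\hat\xi}$ into $\Lambda_{\hat\eta}$.

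Next we check \eqref{eq:star}. By \eqref{eq:mult}, this condition is preserved by multiplication by $\Psi_\eta^{\pm1}$ on the left and by $\Psi_\xi^{\pm1}$ on the right, and likewise for $\hat\eta$ and $\hat\xi$. Multiplication by $T(c_\eta)$ on the left and by $T(c_\xi)^{-1}$ on the right takes $\tilde a_\lambda(x)T(q^\lambda)$ to $\tilde a_\lambda(c_\eta x)T(q^{\lambda+\mu})$. So what we need is
\[
(q^{\hat m_i-m_i}\hat u_i/u_i)^{-k\ell_i}(q^{m_i}u_i^2)^{-m_i}=r^{\ell_i(\hat m_i-m_i)}(q^{\hat m_i}\hat u_i^2)^{-\hat m_i}.
\]
This follows from $k\ell_i=m_i+\hat m_i$ and $r^{\ell_i}=u_i\hat u_i$.

We now show that $\Phi(A)$ is $s_i$-invariant for each $i$. We have
\[
\cD_\xi=V_{\hat\xi}\,\cD^i_\xi\,V_\xi^{-1},\qquad\text{where}\quad\cD_\xi^i=(C^i_{\hat\xi})^{-1}\Psi^i_{\hat\xi}\,T(c_\xi)(\Psi^i_\xi)^{-1}C^i_\xi .
\]
By Lemma~\ref{lem:levi}, $A'=V_\eta^{-1}AV_\xi$ is $s_i$-invariant. Split $A'$ into \emph{strings}, according to the coset of the shift modulo $\Z\alpha_i^\vee$. Each string is $s_i$-invariant and bounded above, and is therefore finite. The operator
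\[
C^i_\eta A'(C^i_\xi)^{-1}=\Psi^i_\eta\Psi_\eta^{-1}\tilde A\,\Psi_\xi(\Psi_\xi^i)^{-1}
\]
satisfies \eqref{eq:star} and takes $\Lambda^i_\xi$ into $\Lambda^i_\eta$. So does each of its strings, because the conditions defining $\Lambda^i$ only relate indices that differ by $q^{\Z\alpha_i^\vee}$.

Write every shift as a shift along $\alpha_i^\vee$ times an orthogonal shift. The latter commutes with $s_i$, $C^i$ and $\Psi^i$. Restrict to a general curve $z\mapsto z^{\alpha_i^\vee}x_0$ with $x_0^{\alpha_i}=1$. Up to orthogonal shifts, $\cD^i$ is the Fourier operator of type $A_1$, and by Proposition~\ref{prop:lattice} each string of $A'$ belongs to the category of type $A_1$. By Lemma~\ref{lem:one}, $\cD^i_\eta A'(\cD^i_\xi)^{-1}$ is $s_i$-invariant. By Lemma~\ref{lem:levi}, so is
\[
\Phi(A)=V_{\hat\eta}\,\cD^i_\eta A'(\cD^i_\xi)^{-1}\,V_{\hat\xi}^{-1}.
\]

Thus $\Phi(A)$ is invariant under all of $W$. Its support lies in finitely many cones $\lambda_0-Q_+^\vee$, and each of these contains only finitely many dominant coweights. Hence $\Phi(A)$ is finite, and Proposition~\ref{prop:lattice} applies.
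\end{proof}

\begin{cor}\label{cor:main}
{\rm(1)} The category $\cS$ has an automorphism acting on generic parameters by $t_\alpha\mapsto r^{\ell_\alpha}t_\alpha$, with $r$ fixed.

{\rm(2)} Let $f$ be an invariant theta function of degree $d$, regarded as an element of $\cS(\xi,\eta)$ with $\eta=(u,q^dr)$. Then $\Phi(f)$ is a finite invariant difference operator with leading term
\[
f(c_\eta x)\prod_{\alpha>0}\frac{\theta(q^{d\ell_\alpha}\hat t_\alpha x^\alpha)_{d(\alpha,\sigma)-d\ell_\alpha}}{\theta(x^\alpha)_{d(\alpha,\sigma)}}\;T(q^{d\sigma}).
\]
With the parameters that make the compositions defined, these operators satisfy $\Phi(f)\Phi(g)=\Phi(fg)=\Phi(g)\Phi(f)$.
\end{cor}

\begin{proof}
Let $G_u=\prod_{\alpha\in R}\Gamma(t_\alpha x^\alpha)$, so that $C_{(1/u,r)}G_u=C_{(u,r)}$. The lattices and \eqref{eq:star} are unchanged by $(u,m)\mapsto(1/u,-m)$. By Proposition~\ref{prop:lattice}, $A\mapsto G_{q^mu}AG_u^{-1}$ is therefore an involution of $\cS$ acting by $u\mapsto1/u$. Following it by $\Phi$ gives (1). Part (2) is immediate from the theorem and the definition of $\cD$.
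\end{proof}

The operator $\Psi_\xi$ has poles at torsion levels, in particular at $r=1$. They cancel in $\cD_\xi$.

\begin{prop}\label{prop:reg}
Fix multiplicatively independent $p$ and $q$. As functions of $(x,u,r)$, the coefficients of $\tilde\cD_\xi$ have no $x$-independent poles.
\end{prop}

\begin{proof}
Such a pole must be at $r=r_0$ with $r_0$ torsion in $\C^*/p^\Z$. Then $qr_0$ is not torsion. Put $E=\Theta^{-1}\tilde\cD_{(u,qr)}^{-1}$, which is regular at $r=r_0$. By the theorem, $\tilde\cD_\xi^{-1}=ES$ with $S$ finite. In the same way $\tilde\cD_{\hat\xi}^{-1}=E'S'$, so $E'S'ES=1$. The leading coefficients of all four factors are regular and nonzero at $r_0$.

Fix $a\ge0$. To the term of an operator lying $\gamma$ below its leading term, assign the weight $\operatorname{ord}_{r=r_0}(\text{coefficient})+a\operatorname{ht}\gamma$. Take the least $a\ge0$ for which all terms of $S$ and $S'$ have nonnegative weight, and suppose that $a>0$. Keeping the terms of weight zero, with their leading Laurent coefficients in $r-r_0$, is a multiplicative operation. It reduces $E$ and $E'$ to single terms. It reduces $S$ and $S'$ to finite operators, one of which has more than one term. The product of these four operators has distinct highest and lowest terms, so it cannot be $1$. Hence $a=0$, and $ES$ and $E'S'$ are regular.
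\end{proof}

So $\cD_\xi$, and $\Phi(f)$ for theta functions $f$, are defined for all $\xi$. The identities between them persist by continuity.

\begin{prop}\label{prop:crit}
If $r=1$, $u$ is generic and $A\in\cS(\xi,\xi)$, then $\cD_\xi A=A^\dagger\cD_\xi$ and $A^\dagger=G_uAG_u^{-1}$.
\end{prop}

\begin{proof}
Here $\hat u=1/u$, and $\Lambda=\Lambda_\xi=\Lambda_{\hat\xi}$ is self-dual. So the ring $\mathcal E$ of formal operators that preserve $\Lambda$ and have $p^{Q^\vee}$-periodic coefficients is stable under transposition. A maximal term of an element of $\mathcal E$ has a coefficient without poles, as one sees by applying the operator to an element of $\Lambda$ with lowest entry $1$. That coefficient is constant, so the term is its own transpose. For $X\in\mathcal E$, the operator $X-X^\tr$ therefore has no maximal term and vanishes. Transposition is thus trivial on $\mathcal E$, and so $\mathcal E$ is commutative. (Rains \cite{R20} similarly deduces commutativity from self-adjointness.)

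We have $\tilde A\in\mathcal E$. Since $c_\xi^\alpha\notin p^\Z q^\Z$ for all $\alpha$, the lattice condition on $\tilde\cD_\xi$ says that its poles lie on the walls and their translates by $c_\xi^{-1}$, and that it and its transpose have polar parts of the form \eqref{eq:polar}. By Proposition~\ref{prop:reg}, these conditions survive the limit $r\to1$. So $\tilde\cD_\xi\in\mathcal E$, and it commutes with $\tilde A=\tilde A^\tr$. Undoing the gauge gives both claims.
\end{proof}

\section{The formal kernel}\label{sec:fk}

From now on we fix $q$ and expand in $\varpi=p^{1/2}$, with $u$ and $r$ held fixed. Thus $t$ and $\hat t$ are of order $\varpi$, while $c=c_\xi$ does not depend on $\varpi$. Let $\Bbbk$ be the ring of Laurent polynomials in $u_\alpha^{1/N}$ and $r^{1/N}$, for a sufficiently divisible $N$, and let $\cP=\Bbbk[P]^W$.

\begin{lem}\label{lem:limit}
Suppose that $r$ is not a root of unity. Then
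\[
N_\gamma=\psi_\gamma\prod_{\alpha>0}\prod_{1\le j\le\operatorname{ht}\gamma}\theta(q^{-j}x^\alpha)
\]
is holomorphic at $\varpi=0$. Its Taylor coefficients are Laurent polynomials in $x$, rational in (roots of) $u$ and $r$. Its value at $\varpi=0$ is a polynomial in the $x^{\alpha_i}$ and is independent of $u$.
\end{lem}

\begin{proof}
Let $\nu$ be as in \eqref{eq:pf}. Call $x$ \emph{general} if no point $z^\nu x$ satisfies $(z^\nu x)^\alpha\in q^\Z$ for two positive roots $\alpha$. This excludes countably many hypersurfaces, and it is preserved by $x\mapsto z^\nu q^\delta x$ for $\delta\in Q^\vee$.

Let $x$ be general, with $x^\alpha\notin q^{\Z_{>0}}$ for all $\alpha>0$, and let $v\in\mathbb Q\otimes Q^\vee$. We claim that $\psi_\gamma(p^vx)$ is a convergent power series in a root of $p$, with coefficients rational in roots of $u$ and $r$, and with constant term independent of $u$.

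We use \eqref{eq:pf} and induction. Each pole has the form $\zeta=p^a\zeta_0$ with $a$ rational and $\zeta_0\ne1$, so the factor in front of the residue has the claimed form. The corresponding point is $p^{v'}x'$, where $x'$ is general, $x'^\alpha=q^j$ and $(\alpha,v')=b$. The induction hypothesis applies at $p^{v'}q^{-j\alpha^\vee}x'$. Since $(\beta,v')+(-s_\alpha\beta,v')=bk_\beta$, the function $\rho^\xi_{\alpha,b,j}$ is $r^{-\ell_\alpha bj}$ times a product of factors
\[
t_\beta^{a}\,\theta(t_\beta p^{a}y)/\theta(p^{a}y),\qquad a=(\beta,v'),\quad y=q^{-i}x'^\beta .
\]
Such a factor has period $1$ in $a$. As $p\to0$, it tends to $0$ if $a\notin\Z$ and to $1/(1-y)$ if $a\in\Z$. We have $y\ne1$ except in the one factor whose residue is taken. This proves the claim.

Now expand $N_\gamma=\sum N_{\mu,e}x^\mu\varpi^e$ for small $\varpi\ne0$. For each $v$, the claim bounds $e/2+(\mu,v)$ from below on the support of this expansion. Hence only finitely many $\mu$ occur for each $e$. The bound is $0$ when $v$ is zero or is small and dominant. Hence $e\ge0$, and for $e=0$ only nonnegative combinations $\mu$ of simple roots occur. Finally, $\mu\in Q$, since by uniqueness $\psi_\gamma$ is invariant under translation by $\bigcap_\alpha\ker\alpha$. The statements about $u$ and $r$ follow from the claim with $v=0$.
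\end{proof}

\begin{lem}\label{lem:ops}
Let $f$ be $\Theta_{d,\omega}$, or $\Theta^d$ with $d\ge0$ and $\omega=0$. Regard $f$ as an element of $\cS(\xi,\eta)$ with $m\ge0$, and let $c_\eta=q^\mu c$.
\begin{enumerate}
\item The shifts of $\Phi(f)$ lie in the convex hull of $W\mu$. After multiplication by a product of factors $\theta(q^jx^\alpha)$, its coefficients are holomorphic at $\varpi=0$ for all $\xi$. It acts on $\cP[[\varpi]]$.
\item At $\varpi=0$, each coefficient has the form $(cx)^{w_0\omega}F/\prod(1-q^jx^\alpha)$, where the roots $\alpha$ are positive and $F$ is a polynomial in the $x^{\alpha_i}$ and $(cx)^{\alpha_i}$ over $\C[r^{\pm1/N}]$.
\item If $\omega=0$, the constant term of $F$ is $1$ for the coefficient of $T(q^\mu)$ and is $0$ for the others. Hence at $\varpi=0$, $\Phi(f)\mm_\lambda=q^{-(\lambda,\mu)}\mm_\lambda+\text{lower terms}$ for dominant $\lambda$.
\end{enumerate}
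\end{lem}

\begin{proof}
The support is invariant and has highest element $\mu$. So $\mu$ is dominant, and the support lies in the convex hull of $W\mu$. By Proposition~\ref{prop:reg}, the coefficients with their denominators cleared are holomorphic in $(x,\xi,\varpi)$ for small $\varpi\ne0$. Now apply Lemma~\ref{lem:limit} to
\[
\Phi(f)=C_{\hat\eta}^{-1}\,\Psi_{\hat\eta}T(c_\eta)\Psi_\eta^{-1}\Bigl(f\prod_{\alpha>0}\theta(t_\alpha x^\alpha)_{m_\alpha}\Bigr)\Psi_\xi T(c)^{-1}\Psi_{\hat\xi}^{-1}\,C_{\hat\xi}.
\]
We find that there are no negative powers of $\varpi$, and that the Taylor coefficients are rational. Being holomorphic, they lie in $\Bbbk[P]$. Condition (S2) with $b=0$ then shows that $\Phi(f)$ preserves $\cP[[\varpi]]$.

At $\varpi=0$, the outer factors contribute power series in the $x^{\alpha_i}$, and the inner factors contribute $(cx)^{w_0\omega}$ times power series in the $(cx)^{\alpha_i}$. None of these series involves $u$ in any other way. This proves (2). On taking constant terms, the operators $\Psi$ have constant coefficients depending only on the level. So they commute with the shifts and cancel in pairs. This proves (3), since $w_0\mu=-\mu$.
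\end{proof}

We want to make $\cD_\xi$ act on $\cP[[\varpi]]$. If $\hat\xi_0=\xi_0$, then $\cD_{\xi_0}=1$. Call $\xi$ \emph{special} if it is obtained from such a $\xi_0$ by a shift with $m\ge0$ and $d=k-h(m)\ge0$. For special $\xi$, the operator
\[
\cD_\xi=\Phi(\Theta^d)\,\Theta^{-d}
\]
is finite and invariant. These are the shift operators mentioned in the introduction. By Lemma~\ref{lem:ops}, they act on $\C[P]^W[[\varpi]]$, and $\cD_\xi1=1+O(\varpi)$.

The special parameters are those with $c_\xi^{\alpha_i}=q^{k\ell_i-2m_i}$ for such $k$ and $m$, with $r$ arbitrary. They are therefore Zariski dense in $\operatorname{Spec}\Bbbk$, and also in the slice $r=1$. We will interpolate these operators, up to scalars.

Let $h=h(\ell)\ge2$. The transform $S$ of $\Theta\in\cS(\hat\xi,(\hat u,qr))$ lies in $\cS(\xi,(q^\ell u,qr))$. So $B=\Theta^{h-1}S$ and the constant function $1$ both lie in $\cS(\xi,(q^\ell u,q^hr))$. Fix $d$ large enough that all $\Theta_{d,\omega_i}$ are defined, and regard these and $\Theta^d$ as elements of $\cS(\xi,(u,q^dr))$. By Lemma~\ref{lem:ops}(3), we may define operators on $\cP[[\varpi]]$ by
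\[
B'=\Phi(1)^{-1}\Phi(B),\qquad \varphi_i=\Theta_{d,\omega_i}/\Theta^d,\qquad Y_i=\Phi(\Theta^d)^{-1}\Phi(\Theta_{d,\omega_i}).
\]
Here $\Phi(B)=\Phi(\Theta^{h-1})\Theta$ has leading shift $(h-1)\sigma$, and $\Phi(1)$ has leading shift $(h-2)\sigma$. For special $\xi$, the definition of $\Phi$ gives
\begin{equation}\label{eq:inter}
\cD_\xi B=B'\cD_\xi,\qquad\cD_\xi\varphi_i=Y_i\cD_\xi .
\end{equation}

At $\varpi=0$, both $B$ and $B'$ are triangular with diagonal entries $q^{-(\lambda,\sigma)}$, and this entry equals $1$ only for $\lambda=0$. So they have unique eigenvectors $\chi,\chi'\in1+\varpi\cP[[\varpi]]$ whose coefficient of $\mm_0$ is $1$. Since $\varphi_i=\mm_{\omega_i}+O(p)$, the elements $\varphi_1^{e_1}\cdots\varphi_n^{e_n}\chi$ form a topological basis of $\cP[[\varpi]]$.

Let $\langle g,f\rangle=\int g(1/x)f(x)\Delta(x)\,dx$, where $dx$ is normalized Haar measure on the compact torus. At $\varpi=0$ we have $\langle1,1\rangle=|W|(q;q)_\infty^{-n}\ne0$, by the Macdonald identities \cite{Mac}. Suppose that $A$ is a finite operator whose coefficients have only simple poles along walls. For small $p$, the walls with $b\ne0$ are far from the compact torus, and the poles with $b=0$ are cancelled by $\Delta$. Shifting contours then gives
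\begin{equation}\label{eq:parts}
\langle g,Af\rangle=\langle A^\dagger g,f\rangle .
\end{equation}

\begin{defn}
The \emph{formal transform} $\cK_\xi$ is the $\Bbbk[[\varpi]]$-linear operator on $\cP[[\varpi]]$ given by
\[
\cK_\xi(\varphi_1^{e_1}\cdots\varphi_n^{e_n}\chi)=\zeta_0\,Y_1^{e_1}\cdots Y_n^{e_n}\chi',
\]
where the unit $\zeta_0\in\Bbbk[[\varpi]]$ is chosen so that $\langle1,\cK_\xi1\rangle=1$.
\end{defn}

\begin{prop}\label{prop:formal}
The formal transform has the following properties.
\begin{enumerate}
\item $\langle g,\cK_\xi f\rangle=\langle\cK_{\xi^*}g,f\rangle$ for $f,g\in\cP$.
\item For $f$ as in Lemma~{\rm\ref{lem:ops}}, $\Phi(f)\cK_\xi=\zeta\,\cK_\eta f$, where the unit $\zeta\in\Bbbk[[\varpi]]$ depends only on $k$ and $m$.
\item If $r=1$, then $\cK_\xi H(\hat t)^\dagger=H(\hat t)\cK_\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi$ be special. By \eqref{eq:inter}, $\cD_\xi\chi$ is a unit multiple of $\chi'$, and then $\cK_\xi$ is a unit multiple of $\cD_\xi$. The parameters $\xi^*$ and $\eta$ are also special. So at $\xi$ the three statements follow, respectively, from \eqref{eq:adj} and \eqref{eq:parts}, from the definition of $\Phi$, and from Proposition~\ref{prop:crit}. In (2) we define $\zeta$ to be the ratio $\langle1,\Phi(\Theta^d)\cK_\xi1\rangle/\langle1,\cK_\eta\Theta^d\rangle$, where $d$ is the degree of $f$. In (3) we first clear the denominator $\theta(\hat t_\alpha/h_{\hat t})$ in \eqref{eq:H}; then $H(\hat t)$ and $H(\hat t)^\dagger=G_{\hat u}H(\hat t)G_{\hat u}^{-1}$ act on $\cP((\varpi))$.

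At each order in $\varpi$, each statement is a family of identities between Laurent polynomials in the parameters. These hold on a Zariski dense set, and so they hold identically.
\end{proof}

\section{The interpolation kernel}\label{sec:ak}

For $\ba\in V$ and $g=\sum g_\mu x^\mu$, put $\|g\|_\ba=\sum|g_\mu|e^{-(\mu,\ba)}$. This norm is submultiplicative. Let $\cB_\ba$ be the completion of $\C[P]^W$ in it. For invariant $g$, the norm is a convex invariant function of $\ba$. We have $\|T(q^\lambda)g\|_\ba=\|g\|_{\ba+L\lambda}$, where $L=-\log|q|$.

Define $\bc\in V$ by $|c^\mu|=e^{(\mu,\bc)}$. Call $\ba$ \emph{deep} if all $(\alpha_i,\ba)$ exceed a sufficiently large constant. This constant may depend on $q$, on the operators under discussion, and on a compact range for $|r|$. It does not depend on $c$.

\begin{lem}\label{lem:bound}
There are vectors $\ba_0,\ba_1\in\mathbb R_{>0}\,\sigma$, depending only on $q$ and a compact range for $|r|$, with the following property. If $\bc$ is dominant, then the series $\cK_\xi\mm_\lambda$ converge in $\cB_{\bc+\ba_0}$ on a common disc in $\varpi$, and
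\[
\|\cK_\xi\mm_\lambda\|_{\bc+\ba_0}\le Ce^{(\lambda,\ba_1)}\qquad(\lambda\text{ dominant}).
\]
The disc and the constant $C$ are locally uniform in $\xi$.
\end{lem}

\begin{proof}
Let $f$ and $\mu$ be as in Lemma~\ref{lem:ops}, and suppose that $\ba$ and $\ba-\bc$ are deep. Every shift $\lambda$ of $\Phi(f)$ satisfies $\|T(q^\lambda)g\|_\ba\le\|g\|_{\ba+L\mu}$ for invariant $g$, by convexity. So at $\varpi=0$, Lemma~\ref{lem:ops}(2) shows that $\Phi(f)\colon\cB_{\ba+L\mu}\to\cB_\ba$ is bounded, with a bound that depends on $\ba$ and $c$ only through $\ba-\bc$.

If $\omega=0$, Lemma~\ref{lem:ops}(3) gives
\[
\|\Phi(f)g-T(q^\mu)g\|_\ba\le\tfrac12\|g\|_{\ba+L\mu}.
\]
Thus $\Phi(f)$ is bounded below. Its range contains all invariant Laurent polynomials, by triangularity. So it is invertible, and its inverse has norm at most $2$. By Lemma~\ref{lem:ops}(1), all these operators are holomorphic in norm near $\varpi=0$.

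Take $\ba=\bc+\ba_0$, with $\ba_0$ a large multiple of $\sigma$. For small $\varpi$, the $Y_i$ then have norm at most $C_1$ on $\cB_\ba$, where $C_1$ is independent of $c$. Choose a deep $\ba_1$ such that $|\mm_\lambda|\le|W|e^{(\lambda,\ba_1)}$ on the compact set $X=\{x:|\mm_{\omega_i}(x)|\le4C_1\text{ for all }i\}$.

The operator $B'^{-1}$ maps $\cB_\ba$ boundedly into $\cB_{\ba+L\sigma}$, so it is compact on $\cB_\ba$. In the same way $B^{-1}$ is compact on $\cB_{\ba_1}$; here $c^{-1}$ plays the role of $c$, and $\ba_1+\bc$ is deep. At $\varpi=0$ both operators are triangular on the dense subspace of Laurent polynomials, so $1$ is an isolated simple eigenvalue of each. By analytic perturbation theory \cite[Chapter VII]{Ka}, $\chi$ converges in $\cB_{\ba_1}$ and $\chi'$ converges in $\cB_\ba$ for small $\varpi$.

The $\mm_{\omega_i}$ identify $X/W$ with the polydisc of radius $4C_1$, and the $\varphi_i$ are small perturbations of these coordinates. Hence $\mm_\lambda/\chi=F_\lambda(\varphi_1,\dots,\varphi_n)$, where $F_\lambda$ is holomorphic on the polydisc of radius $2C_1$ and in $\varpi$, and is $O(e^{(\lambda,\ba_1)})$ there. By Cauchy's estimates, the ordered series $F_\lambda(Y_1,\dots,Y_n)\chi'$ converges in $\cB_\ba$ and satisfies the same bound. Its Taylor series in $\varpi$ is $\zeta_0^{-1}\cK_\xi\mm_\lambda$. The case $\lambda=0$ shows that $\zeta_0$ converges.
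\end{proof}

\begin{thm}\label{thm:kernel}
Let $R$ be any reduced irreducible root system, and let $0<|q|<1$. There is a continuous function $M(r)$ with the following property. Put $\Xi=\{\xi:|\hat u_\alpha/u_\alpha|>M(r)\text{ for all }\alpha\}$. Then there is a function $K_\xi(x,y)$, meromorphic for $(x,y)\in\T^2$ and $(\xi,\varpi)$ in a neighborhood of $\Xi\times\{0\}$, such that
\[
(\cK_\xi g)(y)=\int K_\xi(1/x,y)\,g(x)\,\Delta(x)\,dx .
\]
It is invariant in each variable and holomorphic near the compact torus. For small $\varpi$ it has the following properties, whenever the parameters involved lie in $\Xi$.
\begin{enumerate}
\item $K_\xi(x,y)=K_{\xi^*}(y,x)$.
\item If $f$ is an invariant theta function of degree $d$ and $\eta=(u,q^dr)$, then
\[
\Phi(f)_y\,K_\xi(x,y)=\zeta\,f(1/x)\,K_\eta(x,y),
\]
where $\zeta\ne0$ is independent of $f$, $x$ and $y$.
\item If $r=1$, then $H(\hat t)_xK_\xi(x,y)=H(\hat t)_yK_\xi(x,y)$.
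\item The translates of $K_\xi$ by $q^{P^\vee}$ in either variable span a finite-dimensional space over the field generated by theta functions of $x$ and of $y$ (with arbitrary multipliers).
\end{enumerate}
\end{thm}

\begin{proof}
Let $M_{\lambda\mu}=\langle\mm_\mu,\cK_\xi\mm_\lambda\rangle$ and $\ba=\bc+\ba_0$. Multiplication by $\Delta$ is bounded on $\cB_\ba$, and $w_0\ba=-\ba$. So Lemma~\ref{lem:bound} gives $|M_{\lambda\mu}|\le Ce^{(\lambda,\ba_1)-(\mu,\ba)}$. Since $c_{\xi^*}=c_\xi$, Proposition~\ref{prop:formal}(1) gives the same bound with $\lambda$ and $\mu$ exchanged. Taking the geometric mean, we obtain
\[
|M_{\lambda\mu}|\le Ce^{-(\lambda+\mu,\ \bc+\ba_0-\ba_1)/2}.
\]
The vectors $\ba_0$ and $\ba_1$ do not depend on $c$. So let $\Omega\subset\T$ be the set where $\log|x|$ lies in a given ball about $0$. Once all $(\alpha_i,\bc)$ are large enough, the series
\[
F(x,y)=\sum_{\lambda,\mu}\frac{M_{\lambda\mu}}{|W\lambda|\,|W\mu|}\,\mm_\lambda(x)\,\mm_\mu(y)
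\]
converges on $\Omega\times\Omega$ for small $\varpi$.

We have $\int F(1/x,y)\mm_\lambda(x)\,dx=\Delta(y)(\cK_\xi\mm_\lambda)(y)$. Thus every Laurent coefficient of $F$ in $x$ is divisible by $\Delta(y)$, and so $F$ is too. By symmetry, $F$ is also divisible by $\Delta(x)$. Hence $K_\xi=F/\Delta(x)\Delta(y)$ is holomorphic on $\Omega\times\Omega$, and it represents $\cK_\xi$.

An invariant holomorphic function is determined by its pairings with the $\mm_\lambda$. So (1), (2) and (3) follow from Proposition~\ref{prop:formal} and \eqref{eq:parts}, provided that $\Omega$ is large enough for the shifts involved.

For (4), let $\mu_0,\dots,\mu_e\in P^\vee$. Let $f$ run over a basis of the invariant theta functions of degree $d$, which has at least $d^n/|W|$ elements. For large $d$, the operators $T(q^{\mu_j})\Phi(f)$ together involve at most $C_2d^n$ different shifts, where $C_2$ depends only on $R$. If $e\ge C_2|W|$, they therefore satisfy a nontrivial relation
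\[
\sum_{j,f}\phi_{j,f}(y)\,T(q^{\mu_j})\Phi(f)=0,
\]
with the $\phi_{j,f}$ in the field generated by their coefficients. Apply this relation to $K_{(u,q^{-d}r)}$ and use (2). We obtain
\[
\sum_j\Bigl(\sum_f\phi_{j,f}(y)f(1/x)\Bigr)K_\xi(x,q^{\mu_j}y)=0 .
\]
The coefficients are not all zero, because the functions $f$ are linearly independent.

Take $\mu_j=j\alpha_i^\vee$ for each $i$ in turn. This gives a recurrence of order at most $e$ in each coordinate of $\T=Q^\vee\otimes\C^*$, with coefficients meromorphic in $x$, $y$ and the parameters. By (1), there are similar recurrences in $x$. Choose $M(r)$ so large that these finitely many recurrences hold on a set $\Omega$ containing the box $|q|^e\le|x^{\omega_i}|\le|q|^{-e}$. They then continue $K_\xi$ meromorphically to $\T^2$, one coordinate at a time.

Each identity in (1)--(4) has been proved for sufficiently large $\bc$. It extends to all parameters in $\Xi$ by analytic continuation.
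\end{proof}

\end{document}
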